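\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Um}{\mathrm{Um}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}

\begin{document}
\begin{center}
{\large\bf A short proof of cancellation over overrings of polynomial rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract:} Take a commutative Noetherian ring $A$ of dimension
$d$, polynomials $f_i\in A[Y_i]$, and a projective module $P$ of rank
$r\geq\max\{2,d+1\}$ over
$R=A[X_1,\ldots,X_l,Y_1,\ldots,Y_m,\frac1{f_1\cdots f_m}]$. We prove the
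following.

$(i)$ The action of $\EL^1(R\oplus P,J)$ on $\Um^1(R\oplus P,J)$ is transitive
for $J=R$ and for $J=X_lR$, so $P$ is cancellative (\ref{main}).

$(ii)$ $P$ has a unimodular element (\ref{split}).

$(iii)$ $\GL_r(R)$ maps onto $K_1(R)$ (\ref{K1}).

$(iv)$ If the $f_i$ are monic, then $\GL_{r+1}(R)/E_{r+1}(R)\cong K_1(R)$
(\ref{K1}).

Statements $(i)$, $(iii)$ and $(iv)$ are due to Dhorajia and Keshari, who also
stated $(ii)$ for affine algebras over a field. Our proof of the main theorem
$(i)$ uses no patching and assumes no earlier case of the theorem.
}

\section{Introduction}

Throughout, rings are commutative and Noetherian, and projective modules are
finitely generated of constant rank.

A projective $R$-module $P$ is called {\it cancellative} when
$P\oplus R^n\cong Q\oplus R^n$ forces $P\cong Q$. It has a {\it unimodular
element} when $R$ is a direct summand of it. Over a ring $A$ of dimension $d$,
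both properties hold in rank $>d$, by Bass \cite{Bass} and Serre \cite{Serre}.

The same bound was obtained over $A[X]$ by Plumstead \cite{P}, over polynomial
rings by Rao \cite{Rao} and Bhatwadekar--Roy \cite{BR}, and over Laurent
polynomial rings by Lindel \cite{L} and Bhatwadekar--Lindel--Rao \cite{BLR}.
For these rings, transitivity of the elementary group on unimodular rows goes
back to Suslin \cite{Su}, and Wiemers \cite{W} proved relative versions.

Dhorajia and Keshari (\cite{DK}, Theorem 3.12) allowed an arbitrary polynomial
$f_i(Y_i)$ to be inverted in each variable. Their proof starts from Wiemers'
theorem. It then uses a Quillen splitting for relative elementary groups,
patching over a fiber product, a reduction modulo the nilradical, and a
separate argument for the ideal $X_lR$. The generalization by Keshari and
Lokhande \cite{KL} follows the same route. Another passage from free to
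projective modules, through the ring $A[X]/(X^2-s^2X)$, is given in \cite{DK2}.
It takes the free case as input.

We keep the two inductions of \cite{DK}, on $m$ and on $d$, together with
Lindel's comparison of $P$ with a free module. Everything else just listed is
replaced by two observations.

First, $\GL_r$ acting on the last $r$ coordinates normalizes the relative group
$\EL^1_{r+1}$ and fixes $(1,0,\ldots,0)$. We may therefore use it freely.
Suslin's $2\times2$ matrix argument for Serre's conjecture (\cite{Lam}, Chapter
III, \S1) then gives the elementary and relative statement over polynomial
rings directly (\ref{subst}). Neither Wiemers' theorem nor the local-global
principle for elementary matrices is needed.

Second, suppose a vector becomes trivial after inverting some $g\equiv1$ modulo
$f$. Replacing $1/g$ by a truncated geometric series in the trivializing matrix
removes the denominator $f$ from the vector (\ref{trunc}). Such approximations
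are an old ingredient of patching arguments. Here the approximation is all that
is required.

The proof of the main theorem consists of (\ref{trunc})--(\ref{free}),
(\ref{generic}) and (\ref{main}). Besides standard commutative algebra, it uses
only prime avoidance, the monic polynomial lemma and Hilbert's syzygy theorem.
The same truncation gives the results on $K_1$ (\ref{K1}). In Section 4, which
is not needed for the main theorem, it gives unimodular elements over an
arbitrary base ring $A$.

\section{Preliminaries}

Let $P$ be a projective $R$-module with dual $P^*$. We write $\Um(P)$ for the
set of elements on which some linear form takes the value $1$. For $q\in P$ and
$\varphi\in P^*$, define automorphisms of $R\oplus P$ by
$$\Gamma_q(a,p)=(a,p+aq),\qquad \Delta_\varphi(a,p)=(a+\varphi(p),p).$$
Given an ideal $J$, the $\Gamma_q$ with $q\in P$ and the $\Delta_\varphi$ with
$\varphi\in JP^*$ generate a group $\EL^1(R\oplus P,J)$. It acts on
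$$\Um^1(R\oplus P,J)=\{(a,p)\in\Um(R\oplus P): a\in 1+J\}.$$
Since the generators lift, this group maps onto the corresponding group over
any quotient of $R$. For $P=R^r$ we write $\EL^1_{r+1}(R,J)$ and
$\Um^1_{r+1}(R,J)$. Note that $\EL^1_n(R,R)$ is the usual elementary group
$E_n(R)$.

Vectors are columns, printed as rows, and $e$ stands for $(1,0)$ or
$(1,0,\ldots,0)$. The unit ideal has infinite height, and the zero ring has
dimension $-1$.

\begin{definition}
A ring is {\it of type $(l,m)$ over $A$} if it has the form
$A[X_1,\ldots,X_l,Y_1,\ldots,Y_m,\frac1{f_1\cdots f_m}]$ with $f_i\in A[Y_i]$.
\end{definition}

We use prime avoidance in the following standard form. It is the free case of
the Eisenbud--Evans theorem in (\cite{P}, p.~1420).

\begin{lemma}\label{avoid}
Given elements $y_1,\ldots,y_r,z$ of a ring, one can add multiples of $z$ to
the $y_i$ so that every prime containing all the $y_i$, but not $z$, has height
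$\geq r$. If $(y_1,\ldots,y_r,z)$ is unimodular, the new $y_i$ thus generate an
ideal of height $\geq r$.
\end{lemma}

The next lemma is Suslin's monic polynomial theorem.

\begin{lemma}\label{monic}
Let $l\geq1$ and let $I\subset A[X_1,\ldots,X_l]$ be an ideal of height
$>\dim A$. After a substitution $X_i\mapsto X_i+X_l^{n_i}$ $(i<l,\ n_i\geq1)$,
the ideal $I$ contains a polynomial monic in $X_l$.
\end{lemma}

\begin{proof}
Passing to the ideal of leading coefficients in one variable does not lower
height (\cite{Lam}, Chapter III, \S3). Doing this for $X_1,\ldots,X_l$ in turn
gives the unit ideal of $A$. So some element of $I$ has lexicographic leading
coefficient $1$. Take $n_i=N^{l-i}$ with $N$ large.
\end{proof}

\begin{remark}\label{setup}
$(i)$ If $\dim D\leq n$ and $f\in D$, then $\dim D_{f(1+fD)}\leq n-1$. Indeed,
every maximal ideal of $D$ contains $f$ or meets $1+fD$.

$(ii)$ All inductions on $m$ use the following setup from \cite{DK}. Let $R$ be
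of type $(l,m)$ over $A$, with $m\geq1$ and $\dim A\leq d$. Put
$$f=f_m,\quad S=1+fA[Y_m],\quad
C=A[X_1,\ldots,X_l,Y_1,\ldots,Y_m,\tfrac1{f_1\cdots f_{m-1}}].$$
Then $R=C_f$, and $C$ is of type $(l+1,m-1)$ over $A$. Also $R_S$ is of type
$(l,m-1)$ over $A[Y_m]_{fS}$, which has dimension $\leq d$ by $(i)$.
\end{remark}

The following results of Suslin (\cite{Su}, Theorem 6.3 and Corollary 5.7) are
used only in (\ref{K1})$(ii)$, as they are in \cite{DK}.

\begin{theorem}\label{suslin}
$(i)$ For $n\geq\max\{3,\dim A+2\}$, stably elementary matrices in
$\GL_n(A[X_1,\ldots,X_l])$ are elementary.

$(ii)$ For any ring $B$ and monic $f\in B[Y]$, the map
$K_1(B[Y])\to K_1(B[Y]_f)$ is injective.
\end{theorem}

\section{Main Theorem}

Our substitute for splitting and patching is the following lemma.

\begin{lemma}\label{trunc}
Let $C$ be a ring, $f\in C$ and $g\in1+fC$. Given finitely many
$u_i\in C_f[Z]$, there is $z\in C$ such that every $(1-gz)u_i(z)$ lies in the
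image of $fC$.
\end{lemma}

\begin{proof}
Choose $N\geq1$ so that all $f^{N-1}u_i$ come from $C[Z]$, and put
$z=\sum_{j<N}(1-g)^j$. Then $1-gz=(1-g)^N\in f^NC$.
\end{proof}

Fix a ring $C$ and $t\in C$. For $v,w\in C^{r+1}$, write $v\sim w$ if they lie
in one orbit of the group generated by $\EL^1_{r+1}(C,tC)$ and
$1\oplus\GL_r(C)$. Conjugation by $1\oplus\theta$ takes $\Gamma_q$ to
$\Gamma_{\theta q}$ and $\Delta_\varphi$ to $\Delta_{\varphi\theta^{-1}}$, and
$1\oplus\theta$ fixes $e$. Hence
\begin{equation}\label{orbit}
v\sim e\quad\Longleftrightarrow\quad v\in\EL^1_{r+1}(C,tC)\,e .
\end{equation}

The next proof is Suslin's (\cite{Lam}, Chapter III, \S1), arranged so that the
$2\times2$ matrix does not touch the first coordinate.

\begin{lemma}\label{subst}
Let $C=B[X]$, $s\in B$, $r\geq2$, and let $t$ be $s$ or $sX$. If
$v(X)=(a,c_1,\ldots,c_r)\in\Um^1_{r+1}(C,tC)$ and $c_1$ is monic, then
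$v(X)\sim v(0)$.
\end{lemma}

\begin{proof}
The set
$$\bb=\{b\in B:\ v(x+by)\sim v(x)\text{ for all }x,y\in XC\}$$
is an ideal of $B$, and it suffices to show that $1\in\bb$. Let $\mm$ be a
maximal ideal of $B$. The ring $C/(\mm,c_1)$ is Artinian. By (\ref{avoid}), we
can make $c_2$ a unit in it by adding an element of $(a,c_3,\ldots,c_r)$. This
does not change $\bb$. The finite $B$-module $C/(c_1,c_2)$ now vanishes modulo
$\mm$, so $(c_1,c_2)$ contains some $b\in B\setminus\mm$. We show that
$b\in\bb$.

Choose a $2\times2$ matrix $U(X)$ with first column $(c_1,c_2)$ and determinant
$b$, and let $U^*$ be its adjugate. Write $U(X+T)=U(X)+T\,V(X,T)$. Taking
determinants and cancelling the variable $T$ gives
$$\tr(VU^*)+T\det V=0.$$
Let $x,y\in XC$ and $x'=x+by$. Specialize $X$ to $x$ and $T$ to $by$, and put
$\gamma=I+yVU^*$. Then
$$\det\gamma=1+y\bigl(\tr(VU^*)+by\det V\bigr)=1,\qquad
\gamma\,U(x)=U(x)+byV=U(x').$$
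So $\gamma$ carries the coordinates $c_1(x),c_2(x)$ to $c_1(x'),c_2(x')$, and
these generate an ideal containing $b$. For the other coordinates we have
$c_i(x')-c_i(x)\in bC$ and, since $a\in1+sC$,
$$a(x')-a(x)\in sbyC\subset tbC.$$
Adding multiples of $c_1(x')$ and $c_2(x')$ therefore gives $v(x)\sim v(x')$.
\end{proof}

The following is the free case (\cite{DK}, Proposition 3.5 and its corollary).

\begin{proposition}\label{free}
Let $R$ be of type $(l,m)$ over $A$, with $\dim A\leq d$, and let
$r\geq\max\{2,d+1\}$. Let $t$ be $s$ or $sX_l$, where $s\in A$. Then every
$v\in\Um^1_{r+1}(R,tR)$ lies in $\EL^1_{r+1}(R,tR)\,e$.
\end{proposition}

\begin{proof}
Suppose first that $m=0$. By (\ref{orbit}) we need only show that
$v=(a,c_1,\ldots,c_r)\sim e$. As $a\equiv1$ modulo $t$, the vector
$(a,c_2,\ldots,c_r,tc_1)$ is unimodular. By (\ref{avoid}), after adding
multiples of $tc_1$, we may assume that $I=(a,c_2,\ldots,c_r)$ has height
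$\geq r>d$. We may add any element of $I$ to $c_1$.

If $l=0$, then $I=A$. Make $c_1=1$, then $a=1$, then all $c_i=0$. If $l\geq1$,
a change of variables (\ref{monic}), which fixes $t$, puts a polynomial $h$
monic in $X_l$ into $I$. Adding $X_l^Nh$ with $N$ large makes $c_1$ monic. By
(\ref{subst}), $v\sim v|_{X_l=0}$. When $t=sX_l$, this vector has first
coordinate $1$ and we are done. When $t=s$, we finish by induction on $l$.

Now let $m\geq1$, and use induction on $m$ with the notation of (\ref{setup}).
The assertion holds over $R_S$. Hence there are $g\in S$ and
$\sigma\in\EL^1_{r+1}(R_g,tR_g)$ with $\sigma v=e$. Since $R_g=R[Z]/(1-gZ)$, we
can lift $\sigma$ to $\sigma(Z)\in\EL^1_{r+1}(R[Z],tR[Z])$, and then
$$\sigma(Z)v=e+(1-gZ)(tu_0,u_1,\ldots,u_r),\qquad u_i\in R[Z].$$
The factor $t$ appears because the first coordinate on the left is $1$ modulo
$t$, and $1-gZ$ is a non-zerodivisor modulo $t$. By (\ref{trunc}), for some
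$z\in C$ the vector $\sigma(z)v$ is the image of a vector
$$w=e+f\,(tw_0,w_1,\ldots,w_r),\qquad w_i\in C.$$
This $w$ is unimodular over $C_f=R$ and modulo $f$, so
$w\in\Um^1_{r+1}(C,tC)$. By induction, an element of $\EL^1_{r+1}(C,tC)$ takes
$w$ to $e$. Its image over $R$ takes $\sigma(z)v$ to $e$.
\end{proof}

We can now recover (\cite{DK}, Theorem 3.8).

\begin{theorem}\label{K1}
Let $R$ be of type $(l,m)$ over $A$, with $\dim A\leq d$, and let
$\Phi_n:\GL_n(R)/E_n(R)\to K_1(R)$ be the natural map.

$(i)$ $\Phi_n$ is surjective for $n\geq\max\{2,d+1\}$.

$(ii)$ If the $f_i$ are monic, $\Phi_n$ is bijective for $n\geq\max\{3,d+2\}$.
\end{theorem}

\begin{proof}
$(i)$ By (\ref{free}) with $t=1$, elementary operations bring any invertible
matrix of size $>n$ to the form $1\oplus M'$.

$(ii)$ Let $M\in\GL_n(R)$ be stably elementary. We show by induction on $m$
that it is elementary, the case $m=0$ being (\ref{suslin})$(i)$. For $m\geq1$,
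$M$ is elementary over $R_S$, hence over some $R_g$ with $g\in S$. So
$\sigma(Z)M=I+(1-gZ)u(Z)$ for some $\sigma(Z)\in E_n(R[Z])$ and some matrix
$u$. By (\ref{trunc}), some $\sigma(z)M$ is the image of a matrix $W$ over $C$
with $W\equiv I$ modulo $f$. This $W$ is invertible. It is stably elementary by
(\ref{suslin})$(ii)$, hence elementary by induction. Thus $M\in E_n(R)$.
\end{proof}

The next lemma is a form of (\cite{L}, Lemma 1.1) and (\cite{DK}, Lemma 3.9).

\begin{lemma}\label{generic}
Let $R$ be of type $(l,m)$ over $A\neq0$, and let $P$ be projective of rank
$r\geq1$. There are an element $s\in A$ lying in no minimal prime, and linear
maps $\alpha:R^r\to P$ and $\beta:P\to R^r$, such that $\alpha\beta$ and
$\beta\alpha$ are both multiplication by $s$.
\end{lemma}

\begin{proof}
If $A$ is a field, $R$ is a localization of a polynomial ring over it, so $P$
is stably free by Hilbert's syzygy theorem. Then $P$ is free, by (\ref{free})
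if $r\geq2$ and by taking determinants if $r=1$.

In general, let $\Sigma$ be the complement of the union of the minimal primes
of $A$. Modulo a nilpotent ideal, $A_\Sigma$ is a finite product of fields.
Bases lift modulo nilpotent ideals, so $P_\Sigma\cong R_\Sigma^r$. Clear
denominators in this isomorphism and its inverse. After multiplying one of the
two maps by a further element of $\Sigma$, both identities hold over $R$.
\end{proof}

We come to the main theorem (\cite{DK}, Theorem 3.12).

\begin{theorem}\label{main}
Let $R$ be of type $(l,m)$ over a ring $A$ of dimension $d$, and let $P$ be a
projective $R$-module of rank $r\geq\max\{2,d+1\}$. Let $J$ be $R$ or $X_lR$.
Then $\Um^1(R\oplus P,J)$ is a single orbit of $\EL^1(R\oplus P,J)$. In
particular, $P$ is cancellative.
\end{theorem}

\begin{proof}
We use induction on $d$, starting from the zero ring. Take $s,\alpha,\beta$
from (\ref{generic}), and let $(a,p)\in\Um^1(R\oplus P,J)$.

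We have $\dim A/sA<d$. By induction and lifting, we may assume that $a\equiv1$
modulo $sR$. Since $X_l$ is a non-zerodivisor on $R/sR$, this gives
$a\in1+sJ$. Applying $\Gamma_{-p}$ replaces $p$ by
$(1-a)p\in sP\subset\alpha(R^r)$. So we may assume that $(a,p)=\pi(a,c)$, where
$$\pi=1\oplus\alpha:R\oplus R^r\to R\oplus P.$$
The vector $(a,c)$ is unimodular because its image is. By (\ref{free}), it is
taken to $e$ by a product of maps $\Gamma_q$ and $\Delta_{s\lambda}$, with
$q\in R^r$ and $\lambda\in J(R^r)^*$. Since $\beta\alpha=s$, we have
$$\pi\,\Gamma_q=\Gamma_{\alpha q}\,\pi,\qquad
\pi\,\Delta_{s\lambda}=\Delta_{\lambda\beta}\,\pi .$$
The corresponding product of the $\Gamma_{\alpha q}$ and
$\Delta_{\lambda\beta}$ lies in $\EL^1(R\oplus P,J)$ and takes $(a,p)$ to
$\pi(e)=e$.

For cancellation, apply the case $J=R$ to the modules $P\oplus R^j$ and cancel
one copy of $R$ at a time.
\end{proof}

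\section{Existence of unimodular elements}

For affine algebras $A$ over a field, the arXiv version of \cite{DK} asserts
that $P$ has a unimodular element, and it asks about general $A$. The proof
there infers that an ideal $I$ of height $>d$ with $I+sR=R$ meets $1+sA$. This
step fails for $A=k[s]$, $R=A[X_1,X_2]$ and $I=(1-sX_1,X_2)$. We therefore
argue differently, and for all $A$. Keshari and Sarwar \cite{KS} treated
Laurent polynomial rings with one further variable in which a monic polynomial
is inverted. To our knowledge the general case is new.

Fix $r\geq2$. For a ring $K$, let $G(K)$ be the group of matrices isotopic to
the identity, that is, of all $\gamma(1)$ with $\gamma\in\GL_r(K[T])$ and
$\gamma(0)=I$. It contains $E_r(K)$. Call $x\in K^r$ {\it trivial} if
$x\in G(K)e$. Unit multiples of trivial vectors are trivial, because
$\mathrm{diag}(u,u^{-1})$ is elementary. Part $(ii)$ below is Quillen's
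dilation argument \cite{Q}.

\begin{lemma}\label{G}
$(i)$ If one linear form $\lambda$ takes unit values on both $x$ and $x'$, and
$x$ is trivial, then so is $x'$.

$(ii)$ For $h\in K$, the map $G(K[Z])\to G(K_h)$ given by $Z\mapsto1/h$ is
surjective.
\end{lemma}

\begin{proof}
$(i)$ Scale so that $\lambda x=\lambda x'=1$, and use
$\gamma(T)=I+T(x'-x)\lambda$.

$(ii)$ Let $\gamma\in\GL_r(K_h[T])$ with $\gamma(0)=I$. For large $n$, the
matrices $\gamma(h^nT)^{\pm1}$ lift to matrices over $K[T]$ congruent to $I$
modulo $T$. The product of the lifts differs from $I$ by $h$-power torsion, so
it equals $I$ after substituting $h^jT$ for $T$ and increasing $n$ by $j$. If
$\gamma'$ is the resulting lift of $\gamma(h^nT)$, then $\gamma'(Z^n)$ maps to
$\gamma(1)$.
\end{proof}

Fix $s\in A$, and for an $A$-algebra $R$ put $R^\flat=R_{s(1+sR)}$. A vector
$x\in R^r$ is unimodular over $R^\flat$ exactly when
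$\lambda x\in s^k(1+sR)$ for some $k$ and some linear form $\lambda$ on $R^r$.
Changing $x$ modulo $s^{k+1}$ preserves this relation. By (\ref{G})$(i)$, such
a change does not affect whether $x$ is trivial over $R^\flat$.

The next proof follows Lindel's approach \cite{L} to the theorem of \cite{BR}.

\begin{lemma}\label{dense}
Let $R=A[X_1,\ldots,X_l]$ and $r>\dim A$, and let $x\in R^r$ be unimodular over
$R^\flat$. For every $N$, some vector congruent to $x$ modulo $s^N$ is
unimodular over $R_s$.
\end{lemma}

\begin{proof}
We may take $N>k$, with $k$ as above. For $l=0$, apply (\ref{avoid}) with
$z=s^N$. Otherwise write $R=B[X]$ with $X=X_l$. By induction on $l$, we may
assume that $x(0)$ is unimodular over $B_s$. Let $I$ be the preimage in $R$ of
the ideal of $R_s$ generated by the coordinates of $x$. By (\ref{avoid}) with
$z=s^NX$, we may assume that $I$ has height $\geq r$. After a change of
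variables (\ref{monic}), which leaves $x(0)$ unchanged, $R/I$ is finite over
$B$. Since $I$ meets $1+sR$, Nakayama's lemma gives $b\in I\cap(1+sB)$.

Put $c=1-(1-b)^N$, so that $c\in bB$ and $c\equiv1$ modulo $s^N$. Then $x(cX)$
is congruent to $x$ modulo $s^N$. Over $R_s$, its coordinates generate an ideal
containing $b$, and modulo $b$ it equals $x(0)$. So it is unimodular over
$R_s$.
\end{proof}

\begin{proposition}\label{boundary}
Let $R$ be of type $(l,m)$ over $A$, with $\dim A\leq d$, and let
$r\geq\max\{2,d+1\}$. Then every unimodular vector $x\in(R^\flat)^r$ is
trivial.
\end{proposition}

\begin{proof}
Replacing $A$ by its image in $A_s$, we may assume that $s$ is a
non-zerodivisor. After scaling, $x\in R^r$.

Let $m=0$. By (\ref{dense}) we may assume that $x$ is unimodular over $R_s$,
hence over $K=A^\flat[X_1,\ldots,X_l]$. The ring $K$ maps to $R^\flat$, and
$\dim A^\flat\leq d-1$ by (\ref{setup})$(i)$. If $r\geq3$, then $x$ is trivial
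over $K$ by (\ref{free}). If $r=2$, then $x=\gamma e$ with $\gamma\in\SL_2(K)$.
The matrix $\gamma(TX_1,\ldots,TX_l)\gamma(0)^{-1}$ shows that
$\gamma\gamma(0)^{-1}\in G(K)$. Also $\gamma(0)$ is elementary, because
$A^\flat$ is Artinian. So $x$ is again trivial.

Let $m\geq1$, with the notation of (\ref{setup}). By induction, $x$ is trivial
over $(R_S)^\flat$, which is the localization of $R_s$ at $S+sR$. Hence it is
trivial over $R_{sh}$ for some $h\in g+sR$ with $g\in S$. By (\ref{G})$(ii)$
there is $\sigma(Z)\in G(R_s[Z])$ with
$$y(Z):=\sigma(Z)x=e+(1-hZ)u(Z),\qquad u\in R_s[Z]^r.$$
Choose a linear form $\lambda$ over $R_s$ with $\lambda x\in1+sR$, and put
$\mu(Z)=\lambda\sigma(Z)^{-1}$, so that $\mu y=\lambda x$. Choose $k$ such that
$s^ku$ and $s^k\mu$ have entries in $R[Z]$, and let $N=2k+1$. Write
$g^N-(g-h)^N=hh'$ with $h'\in R$. Replacing $Z,h,g$ by $h'Z,hh',g^N$, we may
assume that $h\equiv g$ modulo $s^NR$, with the same $k$.

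Put $y'(Z)=e+(1-gZ)u(Z)$. As $y'-y=(h-g)Zu$, we have $\mu y'=1-s\xi$ with
$\xi\in R[Z]$. The ideal of $R_s[Z]$ generated by the coordinates of $y'$
contains $1-s\xi$ and $1+(1-gZ)u_1$. It therefore contains
$$1+(1-gZ)u_1(s\xi)^{k+1}=1+s(1-gZ)\eta,\qquad \eta=s^ku_1\xi^{k+1}\in R[Z].$$
Apply (\ref{trunc}) to $\eta$ and the coordinates of $s^ku$. We get $z\in C$
such that $y'(z)$ is the image of some $w\in e+fC_s^r$, and the displayed
element at $Z=z$ is the image of some $b\in1+sC$.

Let $I\subset C_s$ be the ideal generated by the coordinates of $w$. Then $b$
lies in $I_f$, and $f$ is a unit modulo $I$, so $b\in I$. Thus $w$ is
unimodular over $C^\flat$, and it is trivial there by induction. So $y'(z)$ is
trivial over $R^\flat$. The form $\mu(z)$ takes values in $1+sR$ on both
$y'(z)$ and $y(z)$. By (\ref{G})$(i)$, $y(z)=\sigma(z)x$ is trivial, and hence
so is $x$.
\end{proof}

\begin{theorem}\label{split}
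Let $R$ be of type $(l,m)$ over a ring $A$ of dimension $d$. Every projective
$R$-module $P$ of rank $r>d$ has a unimodular element.
\end{theorem}

\begin{proof}
Take $s,\alpha,\beta$ from (\ref{generic}). If $s$ is a unit, as it is when
$d=0$, then $P$ is free. Otherwise $r\geq2$, and by induction on $d$ some
$p\in P$ is unimodular modulo $s$. Since $\beta$ is an isomorphism over $R_s$,
the vector $\beta(p)$ is unimodular over $R^\flat$. By (\ref{boundary}), it is
trivial over $R_{sg}$ for some $g\in1+sR$. By (\ref{G})$(ii)$,
$$\beta(p)=\sigma(Z)e+(1-gZ)u(Z),\qquad
\sigma\in\GL_r(R_s[Z]),\quad u\in R_s[Z]^r.$$
Apply (\ref{trunc}), with $C=R$ and $f=s$, to the coordinates of $u/s$. We get
$z\in R$ and $c\in R^r$ with $(1-gz)u(z)=s^2c$. The element $p'=p-s\alpha(c)$
is unimodular modulo $s$. It is also unimodular over $R_s$, where
$\beta(p')=\sigma(z)e$. Hence $p'\in\Um(P)$.
\end{proof}

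\end{document}
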